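\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HT}{\mathcal{H}_T}
\newcommand{\dt}{\mathbf{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\sc Periodic solutions for the Landau-Lifshitz-Gilbert equation:\\ arbitrary shapes and large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huber constructed time-periodic solutions of the Landau-Lifshitz-Gilbert equation for small, soft, smooth and elongated particles in a weak periodic field. We prove that a small particle of any Lipschitz shape and with any anisotropy has a regular periodic solution in every periodic field of amplitude up to $c\eta^{-2}$. Here $\eta$ is the size of the particle, and $c$ does not depend on the field or its period. The order $\eta^{-2}$ is optimal for nearly uniform solutions. For uniform fields without zeros, all amplitudes are allowed. For ring-shaped bodies we remove both smallness conditions: whatever the size, an open and dense set of periodic fields admits a regular periodic solution.
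\end{abstract}

\section{Introduction}
The state of a ferromagnetic body is a field $m$ of unit vectors, the magnetization. Exchange forces favor constant states, while the stray field favors patterns without magnetic charges. The size of the body decides which effect prevails (see \cite{HS}). We write the body as $\eta\Omega$, where $\abs{\Omega}=1$ and $\eta>0$ is measured in exchange lengths. After rescaling to $\Omega$, the micromagnetic energy is
\begin{align*}
 E(m)=\int_\Omega\abs{\nabla m}^2\,dx+\eta^2\Big(Q\int_\Omega\varphi(m)\,dx+\int_{\R^3}\abs{H[m]}^2\,dx-2\int_\Omega h\cdot m\,dx\Big).
\end{align*}
Here $Q\varphi$ is the anisotropy, $H[m]$ is the stray field and $h$ is the external field. With $2H_{\rm eff}=-\nabla_{L^2}E(m)$, the motion of $m$ obeys the Landau-Lifshitz-Gilbert equation
\begin{align}
 \tag{LLG}
 m_t=\alpha\,m\times H_{\rm eff}-m\times(m\times H_{\rm eff}),\quad\abs{m}=1\quad\text{in }\R\times\Omega,\qquad\partial_\nu m=0\quad\text{on }\R\times\partial\Omega,
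\end{align}
where $\alpha\in\R$. We are concerned with a question raised by Huber \cite{Huber}:
\begin{center}
 \itshape Does a $T$-periodic external field admit a $T$-periodic magnetization?
\end{center}

Huber's answer is affirmative under five hypotheses. The size $\eta$ is small, $Q=0$, the boundary is of class $C^{2,1}$, the smallest eigenvalue of the demagnetizing tensor is simple, and the field is $\lambda h$ with $\lambda$ in an unspecified neighborhood of $0$ that depends on $\eta$ and $h$. The solution is obtained by continuation from a minimizer of the energy. We know of no stronger result for the three-dimensional equation on general domains. Periodic N\'eel walls are constructed in \cite{HuberWalls,CLMMP}, also for weak fields. Ellipsoids in uniform fields are special, because constant states remain constant and solve an ordinary differential equation on $S^2$. For spheroids in a rotating field, Bertotti, Serpico and Mayergoyz \cite{BSM} obtain periodic solutions of that equation from the Poincar\'e index theorem. Alouges and Beauchard \cite{AB} study switching for the full equation on small ellipsoids.

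Our main result, Theorem \ref{thm:small}, replaces Huber's five hypotheses by the single inequality
\begin{align}
 \label{eq:small}
 \eta^2\Big(1+Q+\sup_t\norm{h(t)}_{L^2}\Big)\le c(\Omega,\alpha,\varphi),
\end{align}
and it holds on every bounded Lipschitz domain. It therefore covers balls, discs and cubes, and it covers fields of any prescribed amplitude once the particle is small enough. Such a result cannot be reached by continuation from a minimizer. Indeed, for a small oblate spheroid in a weak rotating field, all nearly uniform $T$-periodic solutions stay near the \emph{hard} axis (Lemma \ref{lem:oblate}). We show instead that the nearly uniform solutions defined for all times form a two-sphere, on which the period map has degree one.

Two further results go beyond \eqref{eq:small}. Theorem \ref{thm:strong} treats uniform fields that never vanish, such as rotating fields. It allows every amplitude for small particles, and every size for large amplitudes. Theorem \ref{thm:ring} treats rings, a class that includes solid tori of revolution and perforated plates. It gives periodic solutions for an open and dense set of fields, with no restriction on size or amplitude. These solutions wind rapidly around the hole, so that the field acts on them only weakly. We neither prove nor disprove existence for \emph{every} body and \emph{every} field.

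Several of our tools are classical. The stereographic form of LLG goes back to Lakshmanan and Nakamura \cite{LN}. The reduction of a parabolic system with large diffusion to an ordinary differential equation is due to Conway, Hoff and Smoller \cite{CHS} and Hale \cite{Hale}, and we carry it out by the Lyapunov-Perron method \cite{Henry}. Topological counts for perturbed harmonic map equations appear in \cite{KK}.

In Section \ref{sec:setting} we fix the function spaces and write LLG as a semilinear equation. Section \ref{sec:sphere} classifies the nearly uniform solutions, and Section \ref{sec:obstructions} shows two limits on their behavior. Sections \ref{sec:strong} and \ref{sec:ring} prepare the results on strong fields and on rings. The three theorems are stated and proved in Section \ref{sec:main}.

\section{Function spaces and LLG in a moving frame}
\label{sec:setting}
\paragraph{Notation.}
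Throughout, $\Omega\subset\R^3$ is a bounded connected Lipschitz domain with $\abs{\Omega}=1$, and $\mean{u}=\int_\Omega u\,dx$. We let $Q\ge0$ and $\varphi\in C^\infty(\R^3)$. Unless stated otherwise, constants depend only on $\Omega$, $\alpha$ and $\varphi$.

For $v\in L^2(\Omega,\R^3)$, extended by zero, $-H[v]$ is the orthogonal projection of $v$ onto the gradient fields in $L^2(\R^3,\R^3)$. In particular $\norm{H[v]}_{L^2}\le\norm{v}_{L^2}$. The demagnetizing tensor is defined by $\dt n=-\mean{H[n]}$ for $n\in\R^3$. If $P_m$ denotes the orthogonal projection onto $m^\perp$, then LLG reads
\begin{align}
 \label{eq:LLG}
 m_t=(1+\alpha\,m\times)\,P_m\big(\Delta m+\eta^2F(m,h)\big),\qquad F(m,h)=H[m]-\tfrac Q2\nabla\varphi(m)+h.
\end{align}
A field $h_{\rm ext}$ acting on the original body $\eta\Omega$ corresponds to $h(t,x)=h_{\rm ext}(\eta^2t,\eta x)$.

We write $\HT$ for the space of $T$-periodic maps $h:\R\to L^2(\Omega,\R^3)$ that are H\"older continuous with some exponent. These are the fields admitted in \cite{Huber}. We equip $\HT$ with the norm $\norm{h}=\sup_t\norm{h(t)}_{L^2}$ and set
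\begin{align*}
 \varepsilon=\eta^2(1+Q+\norm{h}),\qquad z=1+i\alpha.
\end{align*}

\paragraph{The linear part.}
For $3/2<q\le2$, let $D$ be the domain of the Neumann Laplacian in $L^q$, with its graph norm. Thus $u\in D$ means that $u\in H^1$ and that there is $\Delta u\in L^q$ with $\int\nabla u\cdot\nabla\zeta=-\int\zeta\Delta u$ for all $\zeta\in H^1$. We put $p=2q$ and $W=W^{1,p}(\Omega)$, so that $W\hookrightarrow C(\overline\Omega)$.

\begin{lem}
 \label{lem:linear}
 There are $q\in(3/2,2]$, $\theta\in(0,1)$ and $\gamma>0$ with the following properties. If $\Omega$ is of class $C^{1,1}$, one can take $q=2$, and then $D=H^2_N=\{u\in H^2:\partial_\nu u=0\}$.
 \begin{enumerate}
 \item[(i)] $D$ embeds compactly into $W$, and $\norm{u}_W\le C\norm{u}_{L^q}^{1-\theta}\norm{u}_D^\theta$.
 \item[(ii)] $z\Delta$ generates an analytic semigroup $S(t)$ on $L^q(\Omega,\C)$, and for $t>0$
 \begin{align}
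  \norm{S(t)f}_W&\le Ct^{-\theta}e^{-2\gamma t}\norm{f}_{L^q}\quad\text{if }\mean{f}=0,\label{eq:decay}\\
  \norm{S(t)f}_W&\le C(1+t^{-\theta})\norm{f}_{L^q}\quad\text{for all }f.\label{eq:smoothing}
 \end{align}
 \item[(iii)] Let $G\in C(\R,L^q)$, and let $w\in C(\R,W)$ be a mild solution of $w_t=z\Delta w+G$. Then $w$ is locally H\"older continuous with values in $W$. If $G$ is locally H\"older continuous, then $w\in C^1(\R,L^q)\cap C(\R,D)$ and the equation holds for every $t$.
 \end{enumerate}
\end{lem}
\begin{proof}
 We use the following result of \cite{FMM,Zanger}. For a bounded Lipschitz domain in $\R^3$ there is $r\in(3,4]$ such that the Neumann problem with datum $f\in(W^{1,r'})^*$, $f(1)=0$, has a solution with $\norm{\nabla u}_{L^r}\le C\norm{f}_{(W^{1,r'})^*}$. Define $q$ by $1/q=1/r+1/3$. Then $3<p<r$ and $L^q\hookrightarrow(W^{1,r'})^*$, so $D\hookrightarrow W^{1,r}\hookrightarrow L^\infty$. For a $C^{1,1}$-domain, $H^2$-regularity gives the same embeddings of $D$ with $q=2$ and $r=6$. In both cases
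 \begin{align*}
  \norm{\nabla u}_{L^2}^2\le\norm{\Delta u}_{L^q}\norm{u}_{L^{q'}}\le C\norm{u}_{L^q}^{q/q'}\norm{u}_D^{2-q/q'}.
 \end{align*}
 Interpolating $\nabla u$ between $L^2$ and $L^r$, and $u$ between $L^q$ and $L^\infty$, we get the inequality in (i). Compactness follows from it, because $D\hookrightarrow L^q$ is compact.

 The Neumann heat kernel of a bounded Lipschitz domain has Gaussian upper bounds. Hence the heat semigroup on $L^q$ is holomorphic in the right half-plane \cite[Chapters 6 and 7]{Ouhabaz}, and $S(t)$ is analytic. On functions of mean zero, the spectrum of $z\Delta$ consists of the numbers $-z\mu_j$, where $0<\mu_1\le\mu_2\le\dots$ are the nonzero Neumann eigenvalues. With $\gamma=\mu_1/4$ we therefore have $\norm{S(t)f}_{L^q}+t\norm{\Delta S(t)f}_{L^q}\le Ce^{-3\gamma t}\norm{f}_{L^q}$ if $\mean f=0$. Now (i) gives \eqref{eq:decay}, and \eqref{eq:smoothing} follows from $S(t)1=1$.

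 By (i), $W$ is an intermediate space of class $J_\theta$ between $L^q$ and $D$. So (iii) is the standard regularity of mild solutions \cite[Proposition 4.2.1 and Theorem 4.3.1]{Lunardi}.
\end{proof}

We fix these exponents, with $q=2$ if $\Omega$ is of class $C^{1,1}$.
\begin{definition}
 A regular solution is a map $m\in C^1(\R,L^q)\cap C(\R,D)$ with $\abs m=1$ that satisfies \eqref{eq:LLG} in $L^q$ for every $t\in\R$.
\end{definition}
\noindent On the domains considered in \cite{Huber}, this is the class of solutions used there. The space $C^1(\R,L^q)\cap C(\R,D)$ is stable under composition with smooth maps $\Psi$, and the usual chain rules hold. To see this, test the definition of $\Delta u$ with $\zeta\Psi'(u)\in H^1$ and use $\abs{\nabla u}^2\in L^q$.

\paragraph{Stereographic coordinates.}
For $w\in\C$ and $F\in\R^3$ put $F_c=F_1+iF_2$ and
\begin{align*}
 \sigma(w)=\frac{(2\re w,\,2\im w,\,1-\abs w^2)}{1+\abs w^2},\qquad f(w,F)=\tfrac12\big(F_c-\overline{F_c}\,w^2\big)-F_3w.
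\end{align*}
The map $\sigma:\C\to S^2\setminus\{-e_3\}$ is conformal, and direct computation gives
\begin{align}
 \label{eq:identities}
 \sigma\times d\sigma[v]=d\sigma[iv],\qquad P_\sigma F=d\sigma[f(w,F)],\qquad P_\sigma\Delta\sigma(w)=d\sigma\Big[\Delta w-\frac{2\overline w(\nabla w)^2}{1+\abs w^2}\Big],
\end{align}
where $(\nabla w)^2=\sum_l(\partial_lw)^2$. For $b\in\C$ let $A(b)$ be the skew matrix $\xi\mapsto a\times\xi$ with $a=(-2\im b,2\re b,0)$. By \eqref{eq:identities},
\begin{align}
 \label{eq:rotation}
 A(b)\sigma(w)=d\sigma[-if(w,a)]=d\sigma[b+\overline bw^2].
\end{align}
We call $R\in C^1(\R,SO(3))$ a \emph{parallel frame} if $R'=RA(b)$ for some function $b$. Let $n\in C^1(\R,S^2)$ and $R_0e_3=n(0)$. Then the solution of $R'\xi=(n\times n')\times R\xi$, $R(0)=R_0$, is a parallel frame with $Re_3=n$ and $\abs b=\abs{n'}/2$. We call it the parallel frame along $n$.

\begin{lem}
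 \label{lem:frame}
 Let $R$ be a parallel frame and $w\in C(\R,W)$. Then $m=R\sigma(w)$ is a regular solution if and only if $w\in C^1(\R,L^q)\cap C(\R,D)$ and
 \begin{align}
  \label{eq:w}
  w_t=z\Delta w+zN(R,w,h)-b-\overline bw^2,
 \end{align}
 where
 \begin{align*}
  N(R,w,h)=-\frac{2\overline w(\nabla w)^2}{1+\abs w^2}+\eta^2f\big(w,R^TF(R\sigma(w),h)\big).
 \end{align*}
 Moreover, for $R,\tilde R\in SO(3)$ and $\norm w_W,\norm{\tilde w}_W\le\rho\le1$ we have
 \begin{align}
  \label{eq:N}
  \begin{split}
  \norm{N(R,w,h(t))}_{L^q}&\le C(\rho^3+\varepsilon),\\
  \norm{N(R,w,h(t))-N(\tilde R,\tilde w,h(t))}_{L^q}&\le C(\rho^2+\varepsilon)\big(\abs{R-\tilde R}+\norm{w-\tilde w}_W\big).
  \end{split}
 \end{align}
\end{lem}
\begin{proof}
 By \eqref{eq:rotation} we have $R^Tm_t=d\sigma[w_t+b+\overline bw^2]$. By \eqref{eq:identities}, $R^T$ maps the right-hand side of \eqref{eq:LLG} to $d\sigma[z(\Delta w+N)]$. This proves the equivalence.

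 The first term of $N$ has $L^q$-norm at most $2\norm w_{L^\infty}\norm{\nabla w}_{L^p}^2$, and its differences are estimated in the same way. For the second term we use $L^2\hookrightarrow L^q$, the bound $\eta^2\norm{F}_{L^2}\le C\varepsilon$, and $\norm{F(m,h)-F(\tilde m,h)}_{L^2}\le C(1+Q)\norm{m-\tilde m}_{L^\infty}$.
\end{proof}

\section{The sphere of nearly uniform solutions}
\label{sec:sphere}
We first attach a direction to each map $v\in C(\overline\Omega,S^2)$ of small oscillation. For $y\in S^2$, the function $n\mapsto-\log(1+y\cdot n)$ on $S^2$ has a critical point at $n=y$, with Hessian $\frac12I$. Hence $U_v(n)=-\mean{\log(1+v\cdot n)}$ is uniformly convex on a cap of fixed radius around any value of $v$, and its gradient at that value is $O(\operatorname{osc}v)$. If $\operatorname{osc}v$ is small, $U_v$ has exactly one critical point in this cap. This point is nondegenerate and lies within $C\operatorname{osc}v$ of all values of $v$. We call it the \emph{center} of $v$. Since $\nabla U_v(n)=-\mean{P_nv/(1+v\cdot n)}$ and $\sigma^{-1}(y)=(y_1+iy_2)/(1+y_3)$, we have
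\begin{align}
 \label{eq:center}
 \nabla U_v(Re_3)=0\quad\Longleftrightarrow\quad\mean{\sigma^{-1}(R^Tv)}=0\qquad\text{for }R\in SO(3).
\end{align}
Recall also that $\operatorname{osc}v\le C\norm{\nabla v}_{L^p}$.

\begin{lem}
 \label{lem:sphere}
 There are $\delta,c,C>0$ such that the following holds for all $T>0$ and $h\in\HT$ with $\varepsilon\le c$. Call a regular solution $m$ nearly uniform if $\sup_t\norm{\nabla m(t)}_{L^p}\le\delta$. For each $n_0\in S^2$ there is exactly one nearly uniform solution $m$ such that $m(0)$ has center $n_0$. The center $n(t)=\Phi_t(n_0)$ of $m(t)$ is continuous in $(t,n_0)$, and for all $t$
 \begin{gather}
  \norm{m(t)-n(t)}_{W}\le C\varepsilon,\label{eq:close}\\
  \big|n'-\eta^2(1+\alpha\,n\times)P_n\big(\mean{h}-\dt n-\tfrac Q2\nabla\varphi(n)\big)\big|\le C\varepsilon^2.\label{eq:ODE}
 \end{gather}
\end{lem}
\begin{proof}
 \emph{Step 1: The equation for the frame.} Let $\rho\le1$ be so small that $\norm w_W\le\rho$ implies $\norm w_{L^\infty}\le1/2$. We choose $b$ so that \eqref{eq:w} preserves the mean of $w$. This requires $b+s\overline b=y$, where $s=\mean{w^2}$ and $y=z\mean{N(R,w,h(t))}$. As $\abs s\le1/4$, there is exactly one solution $b$. We define
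 \begin{align*}
  b(t,R,w)=\frac{y-s\overline y}{1-\abs s^2},\qquad G(t,R,w)=zN(R,w,h(t))-b-\overline bw^2.
 \end{align*}
 Then $\mean G=0$, and both $b$ and $G$ satisfy the estimates \eqref{eq:N}.

 \emph{Step 2: A contraction.} Let $Z$ be the set of pairs $(R,w)\in C(\R,SO(3)\times W)$ with $\mean{w(t)}=0$ and $\norm{w(t)}_W\le\rho$ for all $t$. It is complete for the metric
 \begin{align*}
  d\big((R,w),(\tilde R,\tilde w)\big)=\sup_te^{-\gamma\abs t}\big(\abs{R(t)-\tilde R(t)}+\norm{w(t)-\tilde w(t)}_W\big).
 \end{align*}
 Given $R_0\in SO(3)$ and $(R,w)\in Z$, define $(R_*,w_*)$ by
 \begin{align*}
  R_*'=R_*A\big(b(t,R,w)\big),\quad R_*(0)=R_0,\qquad w_*(t)=\int_{-\infty}^tS(t-\tau)\,G\big(\tau,R(\tau),w(\tau)\big)\,d\tau.
 \end{align*}
 By \eqref{eq:decay}, $w_*$ is continuous, has mean zero, and satisfies
 \begin{align}
  \label{eq:selfmap}
  \sup_t\norm{w_*(t)}_W\le C_1\Big(\sup_t\norm{w(t)}_W^3+\varepsilon\Big).
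 \end{align}
 Now take second data $\tilde R_0$ and $(\tilde R,\tilde w)$, and let $d$ be the distance between the two pairs. From $(R_*\tilde R_*^T)'=R_*\big(A(b)-A(\tilde b)\big)\tilde R_*^T$ and \eqref{eq:decay} we obtain
 \begin{align*}
  \abs{R_*(t)-\tilde R_*(t)}&\le\abs{R_0-\tilde R_0}+C(\rho^2+\varepsilon)\,d\int_0^{\abs t}e^{\gamma\tau}\,d\tau,\\
  \norm{w_*(t)-\tilde w_*(t)}_W&\le C(\rho^2+\varepsilon)\,d\,e^{\gamma\abs t}\int_0^\infty\tau^{-\theta}e^{-\gamma\tau}\,d\tau.
 \end{align*}
 After enlarging $C_1$, the distance between the images is therefore at most $\abs{R_0-\tilde R_0}+C_1(\rho^2+\varepsilon)d$. We fix $\rho$ with $C_1\rho^2\le1/4$ and require $C_1c\le\rho/4$. Then $(R,w)\mapsto(R_*,w_*)$ maps $Z$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $(R,w)$ depends continuously on $R_0$, and \eqref{eq:selfmap} gives $\sup_t\norm{w(t)}_W\le2C_1\varepsilon$.

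 \emph{Step 3: Existence.} Choose $R_0$ with $R_0e_3=n_0$. For the fixed point, $R$ is a parallel frame and $w$ is a mild solution of \eqref{eq:w}. By Lemma \ref{lem:linear}(iii), $w$ is locally H\"older continuous in $W$. Since $h$ is H\"older continuous and $G$ is affine in $h$, the function $t\mapsto G(t,R(t),w(t))$ is locally H\"older continuous in $L^q$. Lemmas \ref{lem:linear}(iii) and \ref{lem:frame} show that $m=R\sigma(w)$ is a regular solution.

 Put $n=Re_3$. The bound on $w$ gives \eqref{eq:close}. By \eqref{eq:center}, $n(t)$ is the center of $m(t)$ if $c$ is small. Further, $n'=R\,d\sigma(0)[b]$. The Lipschitz estimate for $b$ on the ball of radius $2C_1\varepsilon$ yields
 \begin{align*}
  b(t,R,w)=b(t,R,0)+O(\varepsilon^2)=z\eta^2f\big(0,R^T\mean{F(n,h)}\big)+O(\varepsilon^2).
 \end{align*}
 In view of \eqref{eq:identities}, this is \eqref{eq:ODE}.

 \emph{Step 4: Uniqueness and continuity.} Let $\tilde m$ be nearly uniform, with centers $\tilde n(t)$ and $\tilde n(0)=n_0$. The map $(t,n)\mapsto\nabla U_{\tilde m(t)}(n)$ is $C^1$ near the centers, and these are nondegenerate. So $\tilde n$ is $C^1$ by the implicit function theorem. Let $\tilde R$ be the parallel frame along $\tilde n$ with $\tilde R(0)=R_0$, and put $\tilde w=\sigma^{-1}(\tilde R^T\tilde m)$. Then $\mean{\tilde w}=0$ and $\norm{\tilde w}_W\le C\delta$. We fix $\delta$ so small that the centers are defined and $C\delta\le\rho$.

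 By Lemma \ref{lem:frame}, $\tilde w$ solves \eqref{eq:w}. Taking the mean shows that the function $b$ of the frame $\tilde R$ equals $b(t,\tilde R,\tilde w)$. In Duhamel's formula for $\tilde w$ we let the initial time tend to $-\infty$ and use \eqref{eq:decay}. It follows that $(\tilde R,\tilde w)$ is the fixed point of Step 2, so $\tilde m=m$.

 Finally, we decrease $c$ so that \eqref{eq:close} makes $m$ nearly uniform. Then $\Phi_t(n_0)=R(t)e_3$ for every choice of $R_0$ with $R_0e_3=n_0$. Locally, $R_0$ can be chosen as a continuous function of $n_0$. Hence $\Phi$ is continuous.
\end{proof}

\section{Two obstructions}
\label{sec:obstructions}
Lemma \ref{lem:sphere} admits amplitudes of order $\eta^{-2}$. No higher order is compatible with solutions of small oscillation.

\begin{lem}
 \label{lem:sharp}
 Let $\Omega$ be of class $C^{1,1}$. There are $g\in C_c^\infty(\Omega,\R^3)$ and $C>0$ with the following property. If $\eta^2(1+Q)\le1$ and $\eta^2\lambda>C$, then LLG with $h=\lambda g$ has no periodic regular solution with $\operatorname{osc}m(0)\le1/2$.
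\end{lem}
\begin{proof}
 Let $g=\zeta_1e_1+\zeta_2e_2$, where $\zeta_1,\zeta_2\in C_c^\infty(\Omega)$ have disjoint supports and unit $L^2$-norm. Suppose that $\lambda>0$ and that $m$ is such a solution. Since $h$ is static, $\frac d{dt}E(m)=-2(1+\alpha^2)^{-1}\norm{m_t}_{L^2}^2$. Periodicity gives $m_t=0$. Hence $m\times H_{\rm eff}=0$, that is,
 \begin{align*}
  \sum_l\int_\Omega(m\times\partial_lm)\cdot\partial_l\psi\,dx=\eta^2\int_\Omega\big(m\times F(m,h)\big)\cdot\psi\,dx\qquad\text{for all }\psi\in H^1.
 \end{align*}
 Let $n$ be a value of $m$. For $\psi=n\times m$ the left-hand side equals $\int(m\cdot n)\abs{\nabla m}^2$, so $\norm{\nabla m}_{L^2}^2\le C(1+\eta^2\lambda)$. Next choose $l\in\{1,2\}$ with $\abs{n\times e_l}\ge1/\sqrt2$, and take $\psi=\zeta_l\,(n\times e_l)/\abs{n\times e_l}$. Then $(m\times g)\cdot\psi\ge(1/\sqrt2-1/2)\zeta_l^2$. We get $\eta^2\lambda\le C(1+\eta^2\lambda)^{1/2}$, which bounds $\eta^2\lambda$.
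\end{proof}

The second example explains why the shape condition is needed for the method of \cite{Huber}. Let $\Omega$ be an oblate spheroid with axis $e_3$. Then $H[n]=-\dt n$ in $\Omega$ for constant $n$, where $\dt=\operatorname{diag}(\tau_1,\tau_1,\tau_3)$ and $\tau_1<\tau_3$ (see \cite[Section 3.2.5]{HS}). Without anisotropy and external field, the constant states of least energy form the equator, and those of greatest energy are the poles.

\begin{lem}
 \label{lem:oblate}
 Let $\Omega$ be this spheroid, $Q=0$, and $h=\lambda(\cos\omega t,\sin\omega t,0)$ with $\lambda\ne0$ and $\omega=2\pi/T$. If $\varepsilon\le c$, every nearly uniform $T$-periodic solution is constant in space and satisfies
 \begin{align*}
  \abs{m_1+im_2}\le(1+\alpha^2)\eta^2\abs\lambda/\omega.
 \end{align*}
\end{lem}
\begin{proof}
 The solutions of $m'=\eta^2(1+\alpha\,m\times)P_m(h-\dt m)$ on $S^2$ solve LLG. By Lemma \ref{lem:sphere} there are no other nearly uniform solutions. With $\mu=(1+\alpha^2)\eta^2$ they satisfy
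 \begin{align*}
  \abs{m'}^2=\mu\,(h-\dt m)\cdot m',\qquad m\times m'+\alpha m'=\mu\,m\times(h-\dt m).
 \end{align*}
 Let $m$ be $T$-periodic. Since $h'=\omega e_3\times h$ and $e_3\cdot(m\times\dt m)=0$, integration over a period gives
 \begin{align}
  \label{eq:balance}
  \int_0^T\abs{m'}^2dt=\mu\int_0^Th\cdot m'\,dt=\mu\omega\int_0^Te_3\cdot(m\times h)\,dt=\omega\int_0^Te_3\cdot(m\times m')\,dt.
 \end{align}
 Write $m_1+im_2=\sum_ly_le^{il\omega t}$. Then \eqref{eq:balance} says that $\omega^2T\sum_l(l^2-l)\abs{y_l}^2+\int_0^T(m_3')^2dt=0$. So $m_3$ is constant and $m_1+im_2=y_0+y_1e^{i\omega t}$, and $\abs m=1$ forces $y_0y_1=0$. A static solution would have $m\times h(t)$ independent of $t$, which is impossible. Therefore $y_0=0$ and $\abs{m'}=\omega\abs{y_1}$. The first equality in \eqref{eq:balance} now gives $\omega\abs{y_1}\le\mu\abs\lambda$.
\end{proof}

\section{Solutions that follow a strong field}
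\label{sec:strong}
In Section \ref{sec:sphere} the contraction came from the exchange term. A strong uniform field has the same effect, and it also prescribes the frame.

\begin{lem}
 \label{lem:strong}
 For every $\kappa_0>0$ there is $c_1>0$ with the following property. Let $h_1\in\HT$, let $k\in C^2(\R,\R^3\setminus\{0\})$ be $T$-periodic, and put $n=k/\abs k$. Suppose that
 \begin{align*}
  \kappa:=\eta^2\min\abs k\ge\kappa_0\qquad\text{and}\qquad\varepsilon_1:=\eta^2(1+Q+\norm{h_1})+\max\abs{n'}\le c_1\kappa^{1-\theta}.
 \end{align*}
 Then LLG with $h=k+h_1$ has a $T$-periodic regular solution.
\end{lem}
\begin{proof}
 Let $R$ be a parallel frame along $n$. Since $f(w,R^Tk)=-\abs kw$, equation \eqref{eq:w} becomes
 \begin{align*}
  w_t=z\Delta w-z\eta^2\abs kw+G_1(t,w),\qquad G_1=zN(R,w,h_1)-b-\overline bw^2.
 \end{align*}
 Here $b$ is a given $C^1$-function with $\abs b=\abs{n'}/2$. By Lemma \ref{lem:linear}, the solutions that are bounded in $W$ are exactly the bounded continuous fixed points of
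 \begin{align*}
  w\mapsto\int_{-\infty}^t\exp\Big(-z\eta^2\int_\tau^t\abs k\Big)S(t-\tau)\,G_1(\tau,w(\tau))\,d\tau.
 \end{align*}
 We have $\int_0^\infty e^{-\kappa\tau}(1+\tau^{-\theta})\,d\tau\le C(\kappa_0)\kappa^{\theta-1}$. Consider the ball $\sup_t\norm{w(t)}_W\le\rho\le1$. By \eqref{eq:smoothing} and \eqref{eq:N}, the map is bounded there by $C_2\kappa^{\theta-1}(\rho^3+\varepsilon_1)$ and has Lipschitz constant at most $C_2\kappa^{\theta-1}(\rho^2+\varepsilon_1)$, where $C_2=C_2(\kappa_0)$. Choose $\rho$ with $C_2\kappa_0^{\theta-1}\rho^2\le1/4$, and put $c_1=\rho/(4C_2)$. Then the ball contains exactly one fixed point $w$, and $m=R\sigma(w)$ is a regular solution.

 The frames $R$ and $R(\cdot+T)$ solve the same linear equation and have the same third column. Hence they differ by a constant rotation about $e_3$, say through the angle $\beta$. Thus $m(t+T)=R(t)\sigma(e^{i\beta}w(t+T))$. This is again a regular solution, and its coordinate lies in the same ball. Uniqueness gives $m(\cdot+T)=m$.
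\end{proof}

\section{Winding solutions on rings}
\label{sec:ring}
In this section $\eta$, $Q$ and $T$ are arbitrary but fixed, and constants may depend on them.

\begin{definition}
 We call $\Omega$ a ring if there is a nonconstant $u\in W^{1,\infty}(\Omega,\C)$ with $\abs u=1$ and $\partial_3u=0$ such that the real vector field $J=-i\overline u\nabla u$ satisfies $\int_\Omega J\cdot\nabla\zeta\,dx=0$ for all $\zeta\in H^1$.
\end{definition}
\noindent There are two basic families of examples. Write $x_c=x_1+ix_2$. A solid of revolution about the $x_3$-axis, at positive distance from that axis, is a ring with $u=x_c/\abs{x_c}$. A plate $\Sigma\times(0,L)$ of any thickness is a ring if $\Sigma\subset\C$ is smooth and not simply connected. In this case we pick a point $x_0$ in a hole of $\Sigma$ and take $u=e^{i\psi}(x_c-x_0)/\abs{x_c-x_0}$, where $\psi$ is harmonic in $\Sigma$ with $\partial_\nu\psi=-\partial_\nu\arg(x_c-x_0)$.

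\begin{lem}
 \label{lem:dense}
 Let $\Omega$ be a ring, and suppose that $Q\,\partial_3\varphi=0$ on the equator $S^2\cap e_3^\perp$. Then the fields that admit a $T$-periodic regular solution with $\abs{m_3}\le1/2$ are dense in $\HT$.
\end{lem}
\begin{proof}
 It suffices to approximate a field $h\in\HT$ that is smooth on $\R\times\overline\Omega$. Locally $u=e^{i\vartheta}$, where $\vartheta$ is harmonic and $\nabla\vartheta=J$. So $J$ is real analytic, and the open set $\Omega'=\{J\ne0\}$ has full measure. On $\Omega'$ we put $\xi=J/\abs J$, and we note that $\xi_3=0$. Let $e(s)=(\cos s,\sin s,0)$. For $j\in\mathbb N$, the map $e(j\vartheta)=(\re u^j,\im u^j,0)$ is globally defined. Testing the condition on $J$ with $\zeta u^j$ shows that $u^j\in D$ and $\Delta u^j=-j^2\abs J^2u^j$.

 \emph{Step 1: The stray field.} For $v\in C_c^\infty(\Omega',\C^3)$ we have, uniformly as $j\to\infty$,
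 \begin{align*}
  (v\cdot\xi)\xi\,u^j=\nabla\Big(\frac{(v\cdot\xi)u^j}{ij\abs J}\Big)+O(1/j),\qquad\big(v-(v\cdot\xi)\xi\big)u^j=\operatorname{curl}\Big(\frac{(v\times\xi)u^j}{ij\abs J}\Big)+O(1/j).
 \end{align*}
 The projection $-H$ fixes gradients and annihilates curls. Hence $H[vu^j]+(v\cdot\xi)\xi\,u^j\to0$ in $L^2(\Omega)$. By density this holds for all $v\in L^2(\Omega,\C^3)$. Taking $v=(1,-i,0)$ and passing to real parts, we get
 \begin{align}
  \label{eq:stray}
  H[e(j\vartheta)]+\big(\xi\cdot e(j\vartheta)\big)\xi\to0\quad\text{in }L^2(\Omega).
 \end{align}

 \emph{Step 2: Correctors.} Define the bounded function
 \begin{align*}
  g(t,x,s)=\eta^2\Big(h(t,x)-\big(\xi(x)\cdot e(s)\big)\xi(x)-\tfrac Q2\nabla\varphi(e(s))\Big).
 \end{align*}
 Its component $g\cdot e'(s)$ is the $s$-derivative of $\eta^2\big(h\cdot e-\frac12(\xi\cdot e)^2-\frac Q2\varphi(e)\big)$, so it has mean zero in $s$. Our hypotheses give $g\cdot e_3=\eta^2h\cdot e_3$, which does not depend on $s$. Fix $\chi\in C_c^\infty(\Omega')$. There are smooth functions $a_1(t,x,s)$ and $a_2(t,x)$ with
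 \begin{align*}
  \abs J^2\partial_s^2a_1=-\chi\,g\cdot e'(s),\qquad\abs J^2a_2=-\chi\,g\cdot e_3,
 \end{align*}
 where $a_1$ is $2\pi$-periodic with mean zero in $s$. Both are $T$-periodic in $t$ and vanish for $x\notin\operatorname{supp}\chi$. We set
 \begin{align*}
  m_j=\cos\Psi\;e(\Theta)+\sin\Psi\;e_3,\qquad\Theta=j\vartheta+j^{-2}a_1(t,x,j\vartheta),\qquad\Psi=j^{-2}a_2(t,x).
 \end{align*}
 This map is globally defined and $T$-periodic. It differs from $e(j\vartheta)$ by a smooth function of size $O(j^{-2})$ that vanishes for $x\notin\operatorname{supp}\chi$. Thus $m_j\in C^\infty(\R,D)$, and $\partial_tm_j=O(j^{-2})$. In spherical coordinates,
 \begin{align*}
  P_{m_j}\Delta m_j={}&\big(\cos\Psi\,\Delta\Theta-2\sin\Psi\,\nabla\Psi\cdot\nabla\Theta\big)e'(\Theta)\\
  &+\big(\Delta\Psi+\sin\Psi\cos\Psi\,\abs{\nabla\Theta}^2\big)\big(\cos\Psi\,e_3-\sin\Psi\,e(\Theta)\big).
 \end{align*}
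 Since $\Delta\vartheta=0$, we have $\Delta\Theta=\abs J^2\partial_s^2a_1+O(1/j)$ and $\abs{\nabla\Theta}^2=j^2\abs J^2+O(1)$. Therefore, uniformly in $(t,x)$ and for fixed $\chi$,
 \begin{align}
  \label{eq:tension}
  P_{m_j}\Delta m_j=-\chi\,P_{e(j\vartheta)}\,g(t,x,j\vartheta)+O(1/j).
 \end{align}

 \emph{Step 3: The residual.} The field
 \begin{align*}
  r_j=(1+\alpha\,m_j\times)^{-1}\partial_tm_j-P_{m_j}\big(\Delta m_j+\eta^2F(m_j,h)\big)
 \end{align*}
 belongs to $\HT$ and is orthogonal to $m_j$. Hence $m_j$ is an exact regular solution for the field $h+\eta^{-2}r_j$. By \eqref{eq:stray}, $\eta^2F(m_j,h)-g(t,x,j\vartheta)\to0$ in $L^2$, uniformly in $t$. Together with \eqref{eq:tension} this gives
 \begin{align*}
  \limsup_{j\to\infty}\norm{r_j}\le\sup\abs g\,\norm{1-\chi}_{L^2}.
 \end{align*}
 As $\Omega'$ has full measure, the right-hand side can be made arbitrarily small by the choice of $\chi$.
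\end{proof}

The linearization at $m_j$ need not be invertible. However, adding a field parallel to the solution leaves the solution unchanged and shifts the linearization. This replaces a spectral analysis, and it works on every domain.

\begin{lem}
 \label{lem:open}
 Let $m$ be a $T$-periodic regular solution for $h\in\HT$ that omits the value $-e_3$ on $\R\times\overline\Omega$. Then, for all $s\in\R$ outside a discrete set, the field $h_s=h+s\eta^{-2}m$ has a neighborhood in $\HT$ in which every field admits a $T$-periodic regular solution.
\end{lem}
\begin{proof}
 Since $m$ is bounded and of class $C^1(\R,L^q)$, we have $h_s\in\HT$. Let $\mathcal X$, $\mathcal Y$ and $\mathcal F$ be the real Banach spaces of continuous $T$-periodic maps with values in $W$, $L^q(\Omega,\C)$ and $L^2(\Omega,\R^3)$. For $s>0$ and $G\in\mathcal Y$, the equation $v_t=z(\Delta v-sv+G)$ has the unique periodic mild solution
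 \begin{align*}
  (K_sG)(t)=z\int_0^\infty e^{-zs\tau}S(\tau)G(t-\tau)\,d\tau.
 \end{align*}
 By \eqref{eq:smoothing}, $\norm{K_s}_{\mathcal Y\to\mathcal X}\le C(s^{-1}+s^{\theta-1})$. If we integrate only over $\tau\ge\tau_0>0$, we get a bounded operator into the periodic functions in $C^1(\R,L^q)\cap C(\R,D)$. It is compact into $\mathcal X$ by Lemma \ref{lem:linear}(i) and the Arzel\`a-Ascoli theorem. These operators converge to $K_s$ in norm as $\tau_0\to0$, so $K_s$ is compact.

 We use the constant frame $R=I$. The periodic mild solutions of \eqref{eq:w} for a field $\tilde h$ are the zeros of
 \begin{align*}
  \Gamma(v,\tilde h)=v-K_1\big(N(I,v,\tilde h)+v\big).
 \end{align*}
 The map $\Gamma:\mathcal X\times\mathcal F\to\mathcal X$ is $C^1$, because $N$ is built from bounded multilinear maps and smooth superposition operators on continuous functions. Let $w=\sigma^{-1}(m)$. The definition of $f$ gives
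 \begin{align*}
  f(w,m)=0,\qquad\partial_wf(w,m)=-\overline{m_c}\,w-m_3=-1.
 \end{align*}
 Hence $\Gamma(w,h_s)=0$ for all $s$. With $B=D_vN(I,w,h):\mathcal X\to\mathcal Y$, the linearization is
 \begin{align*}
  L_s=D_v\Gamma(w,h_s)=I-K_1(B+1-s).
 \end{align*}
 For $s>0$, the equation $L_sv=0$ implies $v=K_sBv$. If $s=s_0$ is large, this forces $v=0$. So $L_{s_0}$ is invertible by the Fredholm alternative. Now
 \begin{align*}
  L_s=L_{s_0}\big(I+(s-s_0)L_{s_0}^{-1}K_1\big),
 \end{align*}
 and $L_{s_0}^{-1}K_1$ is compact on $\mathcal X$. Its eigenvalues can accumulate only at $0$, so $L_s$ is invertible for $s$ outside a discrete set. For such $s$, the implicit function theorem gives a zero $v$ of $\Gamma(\cdot,\tilde h)$ for each $\tilde h\in\mathcal F$ near $h_s$. If $\tilde h\in\HT$, then $\sigma(v)$ is a regular solution by Lemmas \ref{lem:linear}(iii) and \ref{lem:frame}.
\end{proof}

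\section{Existence theorems for $T$-periodic solutions}
\label{sec:main}
We begin with small particles of arbitrary shape.

\begin{theorem}
 \label{thm:small}
 Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain with $\abs\Omega=1$. There are constants $c,C>0$, depending only on $\Omega$, $\alpha$ and $\varphi$, with the following property. For all $T>0$, $\eta>0$, $Q\ge0$ and $h\in\HT$ with
 \begin{align*}
  \varepsilon=\eta^2\Big(1+Q+\sup_t\norm{h(t)}_{L^2}\Big)\le c,
 \end{align*}
 LLG has a $T$-periodic regular solution $m$. It satisfies $\sup_t\norm{m(t)-n(t)}_{W^{1,p}}\le C\varepsilon$ for a $T$-periodic curve $n$ in $S^2$ that obeys \eqref{eq:ODE}. If $\Omega$ is of class $C^{1,1}$, then $m\in C^1(\R,L^2)\cap C(\R,H^2_N)$.
\end{theorem}
\begin{proof}
 The maps $\Phi_t$, $0\le t\le T$, of Lemma \ref{lem:sphere} form a homotopy from the identity of $S^2$ to $\Phi_T$. So $\Phi_T$ has degree $1$. A self-map of $S^2$ without fixed points is homotopic to the antipodal map, whose degree is $-1$. Hence $\Phi_T(n_0)=n_0$ for some $n_0$.

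 Let $m$ be the nearly uniform solution with center $n_0$ at time $0$. Since $h$ is $T$-periodic, $m(\cdot+T)$ is also a nearly uniform solution, and its center at time $0$ is again $n_0$. The uniqueness in Lemma \ref{lem:sphere} gives $m(\cdot+T)=m$. The remaining claims follow from \eqref{eq:close}, \eqref{eq:ODE} and Lemma \ref{lem:linear}.
\end{proof}

To compare with the main theorem of \cite{Huber}, take $Q=0$, $\eta^2\le c/2$ and the field $\lambda h$. Its conclusion then holds without any shape condition, and on the whole interval $\abs\lambda\norm h\le c/(2\eta^2)$. By Lemma \ref{lem:sharp}, the power of $\eta$ cannot be improved for solutions of small oscillation. For uniform fields without zeros, the interval can be replaced by the real line.

\begin{theorem}
 \label{thm:strong}
 Let $\Omega$ be as in Theorem \ref{thm:small} and $Q\ge0$. Let $h_1\in\HT$, let $k\in C^2(\R,\R^3\setminus\{0\})$ be $T$-periodic, and put $h^\lambda=\lambda k+h_1$.
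 \begin{enumerate}
 \item[(a)] There is $\eta_0>0$ such that, for all $\eta\le\eta_0$ and all $\lambda\in\R$, LLG with the field $h^\lambda(\eta^2t)$ has a regular solution of period $T/\eta^2$. In the original time variable, both the field and the solution have period $T$.
 \item[(b)] For every $\eta>0$ there is $\lambda_0$ such that LLG with the field $h^\lambda$ has a $T$-periodic regular solution whenever $\abs\lambda\ge\lambda_0$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 (a) We may assume $\eta^2(1+Q+\norm{h_1})\le c/2$. If $\eta^2\abs\lambda\max\abs k\le c/2$, then Theorem \ref{thm:small} applies, because $c$ does not depend on the period. Otherwise
 \begin{align*}
  \eta^2\abs\lambda\min\abs k\ge\kappa_0:=\frac{c\min\abs k}{2\max\abs k}.
 \end{align*}
 The direction of $\lambda k(\eta^2t)$ moves with speed $O(\eta^2)$, uniformly in $\lambda$. So $\varepsilon_1=O(\eta^2)$ in Lemma \ref{lem:strong}, and $\varepsilon_1\le c_1\kappa_0^{1-\theta}$ for all $\eta$ below a threshold that does not depend on $\lambda$.

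 (b) Apply Lemma \ref{lem:strong} to $\lambda k$ with $\kappa_0=1$. Here $\varepsilon_1$ does not depend on $\lambda$, while $\kappa\to\infty$ as $\abs\lambda\to\infty$.
\end{proof}

The last result has no smallness or largeness hypothesis.

\begin{theorem}
 \label{thm:ring}
 Let $\Omega$ be a ring. Suppose that $Q=0$ or that $\varphi$ is even in $m_3$. Then, for every $\eta>0$, $\alpha\in\R$ and $T>0$, there is an open and dense subset of $(\HT,\norm\cdot)$ in which every field admits a $T$-periodic regular solution of LLG.
\end{theorem}
\begin{proof}
 Let $\mathcal O$ be the interior of the set of fields that admit such a solution. The hypothesis gives $Q\,\partial_3\varphi=0$ on the equator. By Lemma \ref{lem:dense}, a dense set of fields $h$ admits a periodic solution that omits $-e_3$. For each such $h$, Lemma \ref{lem:open} gives a sequence $s\to0$ along which $h_s\in\mathcal O$. Since $\norm{h_s-h}=\abs s\eta^{-2}$, the set $\mathcal O$ is dense.
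\end{proof}

The solutions behind Theorem \ref{thm:ring} have exchange energy of order $j^2$, and $j$ grows as the approximation of a given field improves. The proof therefore gives no compactness with which to reach the exceptional fields, and it makes no claim about stability.

\end{document}
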